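\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ga}{{\mathfrak{a}}}
\newcommand{\gz}{{\mathfrak{z}}}
\newcommand{\barF}{{\overline{F}}}
\newcommand{\barFv}{{\overline{F_v}}}
\newcommand{\barP}{\overline{P}}
\newcommand{\barE}{\overline{\cE}}
\newcommand{\barb}{\overline{b}}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\glob}{{\mathrm{glob}}}
\newcommand{\ab}{{\mathrm{ab}}}
\newcommand{\can}{{\mathrm{can}}}
\newcommand{\Tan}{{\mathrm{Tan}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\conju}{conj}
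\DeclareMathOperator{\corr}{cor}
\DeclareMathOperator{\infl}{inf}
\DeclareMathOperator{\spl}{sp}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\pfbegin}{{\em Proof:}\;}
\newcommand{\pfend}{$\Box$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Kottwitz cocycles from cosets in the Weil group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Kottwitz \cite{kot} builds his cohomology sets over a number field $F$ from extensions of Galois groups that are specified only by their classes in $H^2$, classes which go back to Tate \cite{tori}. Sempliner and Taylor \cite{st} pinned these extensions down well enough to speak of individual cocycles. To finite Galois extensions $D\supset E\supset F$ they attach a set $\cH(E/F)_D$ of rigid diagrams of extensions, a refinement $\cH(E/F)_D^+$, maps which change $E$ and $D$, and elements $\barb_{\ga^+,v,\mu,\tau}$ which generalize the cocycle of the Taniyama group. Their proofs rest on long computations with $2$-cocycles. Here we give a short proof which involves no such computation.

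Let $C_E$ be the idele class group of $E$, and let $X_E$ be the disjoint union, over the places $v$ of $F$, of the coset spaces of the local Weil group at $v$ in the Weil group of $E/F$. A point $x\in X_E$ lies above a place $w(x)$ of $E$. By a {\em gauge} we mean a function $f$ on $X_E$ such that
\[ f(x)\in C_D/D_{w(x)}^\times \qquad\text{and}\qquad f(cx)=c^{-1}f(x)\ \text{ for } c\in C_E. \]
The whole formalism can be read off from a gauge.
\begin{enumerate}
\item A pushout of the Weil group acts on the set of gauges. The stabilizer of $f$ is Kottwitz's local extension, and it determines the rest of the diagram.
\item The rigidification data are the conjugations by the values of $f$.
\item To pass from a field $E'$ down to $E$, one multiplies the translates of $f$ by a set of coset representatives. The product is again a gauge, by the transfer axiom for Weil groups.
\item The element $\barb$ is a product of cocharacters evaluated at ratios $f(x)/f(y)$. Its cocycle relation is a telescoping of these ratios.
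\end{enumerate}
This removes the need for sections 6.3, 6.4, 8.1, 8.3 and 8.5 of \cite{st}, and for the fourteen-part lemma in section 8.2 of that paper. We assume only standard class field theory and, in the last section, the definition of the Taniyama group. The existence of Tate's class and its behaviour under change of field come out of the argument.

No single main theorem is designated in \cite{st}. We take its main theorem to be the formalism listed in its section 2, which we restate as theorems \ref{A}--\ref{E}. (That section also recalls facts about protori and about the cohomology sets themselves, such as the properties of $\kappa$ and $B(F,G)$. These are standard, or are taken or quickly deduced from \cite{kot}. We neither use nor reprove them.) Our statements depart from those of \cite{st} in two places. We find the stabilizers in $\cH(E/F)_D^+$ without assuming $E$ totally imaginary. We also correct the assertion that $\barb_{\ga^+,v,\mu,\tau}=1$ for all continuous $\tau$. At finite places this contradicts another of the listed properties, as we show in section \ref{contin}, so one must either take $\tau$ in the local Weil group or pass to a closure.

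Several of the ingredients have appeared before. The definitions and statements are due to Sempliner and Taylor. So are the use of the vanishing of $H^1$, of (\ref{inj}), and of the connected component of $C_E$ to obtain transitivity, rigidity and the stabilizers. When $D=E$ a gauge is an invariant form of a system of coset representatives in the global Weil group adapted to the local ones. Such systems were used by Langlands \cite{lang} and Milne and Shih \cite{ms} for the Taniyama group, whose formula is the model for ours, and by Langlands and Rapoport in section 2 of \cite{lr} for gerbes. Multiplying representatives in a tower of fields is also an old device. Ta\"{\i}bi \cite{taibi} recalls it, and uses related products of cochains to construct compatible Tate cocycles. Clausen observes in remark 5.24 of \cite{clausen} that the global Kottwitz gerbe with its localizations is equivalent to the global Weil data with theirs, and lemma \ref{reduce} is an elementary statement of this kind. What we add is the action on gauges, and the derivation from it of the rigidifications, the transition maps and the elements $\barb$.

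Section 2 states the results and section 3 recalls the class field theory we need. The extensions are constructed in section 4 and their algebraic cocycles are treated in section 5. Section 6 deals with rigidification data and the elements $\barb$, and section 7 with the Taniyama group.

\section{Summary of results}

\subsection{Extensions of global Galois groups}

The letters $E,E',D,D'$ denote finite Galois extensions of the number field $F$ inside $\barF$. We write $G_E=\Gal(E/F)$, $V_E$ for the set of places of $E$, and $\Delta_E=\overline{E^\times(E_\infty^\times)^0}/E^\times$ for the identity component of $C_E=\A_E^\times/E^\times$. Embeddings into $\barFv$ are always $F$-linear, and $w(\rho)$ is the place of $E$ induced by an embedding $\rho$.

Fix $D\supset E$ and put $G=G_D$. For $w\in V_E$ let $G_w$ be its stabilizer in $G$ and let $D_w=D\otimes_EE_w$. Let $T_{2,E}$ be the protorus with character group $\Z[V_E]$, let $\pi_w:t\mapsto t_w$ be the character given by $w$, and let $T_{3,E}=T_{2,E}/\G_m$. Put
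\[ P=T_{2,E}(\A_D)=\prod_{w\in V_E}\A_D^\times, \qquad \barP=P/T_{2,E}(D)=\prod_{w\in V_E}C_D, \]
with the action $({}^\sigma t)_{\sigma w}={}^\sigma(t_w)$. Let $L=\prod_wD_w^\times\subset P$, and let $M\subset P$ be the preimage of the diagonal $C_D\subset\barP$. (In \cite{st} these are $\cE^\loc(E/F)^0_D$ and $\cE^\glob(E/F)^0_D$.)

A {\em triple} $\ga=(\cE_2,\cE^\glob,\cE^\loc)$ is an extension $\cE_2$ of $G$ by $P$ together with subextensions $\cE^\glob$ and $\cE^\loc$ of $G$ by $M$ and $L$. We write $\loc_\ga$ for the inclusion of $\cE^\glob$. A triple gives rise to:
\begin{itemize}
\item The extensions $\cE_3=\cE^\glob/\A_D^\times$ and $W_\ga=\cE^\glob/T_{2,E}(D)$ of $G$ by $T_{3,E}(D)$ and $C_D$.
\item The pushout $W_{w,\ga}$ of $\cE^\loc|_{G_w}$ along $L\to D_w^\times$ and, for a place $u$ of $D$, the pushout $W_{u,\ga}$ of $\cE^\loc|_{G_u}$ along $L\to D_u^\times$.
\item The maps $p_w:\cE_2/T_{2,E}(D)\to W_\ga$ with $p_w(t\omega)=t_w\omega$ for $t\in\barP$ and $\omega\in W_\ga$. Over $G_w$ the map $p_w$ is a homomorphism, and it induces an injection $\iota_w^\ga:W_{w,\ga}\to W_\ga$.
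\end{itemize}
We call $\ga$ a {\em Kottwitz triple} if the class of $W_\ga$ is inflated from the fundamental class of $E/F$ and, for all $u|w|v$, the class of $W_{u,\ga}$ is inflated from the fundamental class of $E_w/F_v$. Let $\cH(E/F)_D$ be the set of isomorphism classes of Kottwitz triples. The subscript is omitted when $D=E$.

This is the set defined in section 6.2 of \cite{st}. Indeed, sections $e^\glob$ and $e^\loc$ of the two subextensions give $2$-cocycles $\alpha^\glob$, $\alpha^\loc$ and a cochain $\beta$ with $e^\loc(\sigma)=\beta(\sigma)e^\glob(\sigma)$. The data $(\alpha^\glob,\alpha^\loc,\beta)$ so obtained are the elements of $\mathcal{Z}(E/F)_D$, and $\mathcal{B}(E/F)_D$ acts by changing the sections.

There are three operations on triples.
\begin{itemize}
\item For $t\in P$ put ${}^t\ga=(\cE_2,\cE^\glob,t\cE^\loc t^{-1})$. Let $\gz_t$ be the isomorphism from each extension attached to $\ga$ to its counterpart for ${}^t\ga$ which is the identity on $\cE^\glob$, $\cE_3$ and $W_\ga$, and is induced by $\conju_t$ on the others.
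\item For $D'\supset D$ define $\infl_{D'/D}\ga$ by pulling back to $G_{D'}$ and pushing out along the inclusions of kernels.
\item For $E\subset E'\subset D$ define $\eta=\eta_{E'/E}:T_{2,E'}\to T_{2,E}$ by
\[ \eta(t)_w=\prod_{\sigma\in\Gal(E'/E)}t_{\sigma w'} \qquad (w'|w). \]
Pushing out a triple $\ga$ for $(E',D)$ along $\eta$ gives a triple $\eta_*\ga$ for $(E,D)$.
\end{itemize}

\begin{thm}\label{A}
\begin{enumerate}
\item Kottwitz triples exist and have no non-trivial automorphisms. The group $P$ acts transitively on $\cH(E/F)_D$, with stabilizer $L\,M\,T_{2,E}(\A_F)$.
\item The extensions $W_\ga$, $W_{w,\ga}$ and $W_{u,\ga}$ of a Kottwitz triple are isomorphic to the inflated global and local Weil groups, uniquely up to conjugation by their kernels. Under these isomorphisms $\iota^\ga_{w(\rho)}$ is $C_D$-conjugate to the decomposition map $\theta_\rho$.
\item We have $\gz_{t_1t_2}=\gz_{t_1}\circ\gz_{t_2}$ and
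\[ \gz_t\circ\loc_\ga=\conju_t\circ\,\loc_{{}^t\ga}\circ\gz_t,\qquad \iota_w^{{}^t\ga}\circ\gz_t=\conju_{t_w}\circ\,\gz_t\circ\iota^\ga_w. \]
\item The operations $\infl$ and $\eta_*$ preserve Kottwitz triples. They are transitive in towers, commute with each other, and satisfy
\[ \infl{}^t\ga={}^t\infl\ga,\qquad \eta_*{}^t\ga={}^{\eta(t)}\eta_*\ga, \]
compatibly with the maps $\gz_t$.
\end{enumerate}
\end{thm}

In particular any $\ga_E\in\cH(E/F)$ and $\ga_D\in\cH(D/F)$ are {\em linked} by some $t\in T_{2,E}(\A_D)$, meaning that $\eta_*\ga_D={}^t\infl\ga_E$. If moreover $t'$ links $\ga_D$ and $\ga_{D'}$, then by the last part $t\eta(t')$ links $\ga_E$ and $\ga_{D'}$.

\subsection{Algebraic cocycles}

The maps above induce maps $\loc_\ga$, $z_t$, $\infl$ and $\eta^*$ on algebraic cocycles $\phi$. The definitions, and that of the homomorphism $\nu_\phi$, are recalled in section \ref{cocycles}. If $t$ links $\ga_E$ and $\ga_D$, put $\infl_{D/E,t}=\eta^*\circ z_t\circ\infl_{D/E}$. Thus $\infl_{E/E,t}=z_t$.

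\begin{thm}\label{B}
\begin{enumerate}
\item $\loc_{{}^t\ga}z_t\phi={}^{\nu_\phi(t)}z_t\loc_\ga\phi$.
\item Let $l\in L$, $m\in M$ and $s\in T_{2,E}(\A_F)$. Then $z_{lmst}\phi$ is ${}^{\nu_\phi(m)}z_t\phi$ for cocycles on $\cE^\glob$ or $\cE_3$, and is ${}^{\nu_\phi(l)^{-1}}z_t\phi$ for cocycles on $\cE_2$, $\cE^\loc$ or $W_{u,\ga}$.
\item Both formulae hold with $\infl_{D/E,t}$ in place of $z_t$ (and $\ga_E,\ga_D$ in place of $\ga,{}^t\ga$). Moreover $\infl_{D'/D,t'}\circ\infl_{D/E,t}=\infl_{D'/E,t\eta(t')}$.
\item Algebraic cohomology, with its localization and inflation maps, is canonically independent of $\ga$ and $t$. The inflation maps are injective.
\end{enumerate}
\end{thm}

\subsection{Rigidification}

The set $\cH(E/F)_D^+$ classifies Kottwitz triples with complete rigidification data, a notion recalled in section \ref{rigid}.

\begin{thm}\label{C}
\begin{enumerate}
\item The group $P$ acts transitively on $\cH(E/F)_D^+$, and the map to $\cH(E/F)_D$ is equivariant and surjective. The stabilizer of any element is the preimage of
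\[ K=L\cdot C_D\cdot\prod_{v\in V_F}C_F\cdot\Big(\prod_{w\in V_E}\Delta_E\Big)^G\subset\barP. \]
Here $(c_v)\in\prod_vC_F$ has $w$-component $c_v$ for $w|v$.
\item The maps $\infl$ and $\eta_*$ lift to the sets $\cH^+$. The lifts satisfy the relations of theorem \ref{A}(4), and hence the same rules for linking.
\end{enumerate}
\end{thm}

(The $G$-invariance in the last factor of $K$ is left out in section 2.3 of \cite{st}, but appears in section 8.2.)

Let $T/F$ be a torus split by $E$, let $v\in V_F$, let $\mu\in X_*(T)(\barFv)$, and let $\tau\in\Aut(\barFv/F)$, not necessarily continuous.

\begin{thm}\label{D}
For $\ga^+\in\cH(E/F)_D^+$ there are elements
\[ \barb_{\ga^+,v,\mu,\tau}\in T(\A_D)/T(D)T(D_v)\overline{T(F)T(F_\infty)^0}, \]
functorial in $(T,\mu)$, with the following properties.
\begin{enumerate}
\item $\barb_{\ga^+,v,\mu,\tau_1\tau_2}=\barb_{\ga^+,v,{}^{\tau_2}\mu,\tau_1}\barb_{\ga^+,v,\mu,\tau_2}$.
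\item If $\rho:E^\ab\to\barFv$ and $a\in\A_E^\times$ satisfy $\tau\rho=\rho\circ\Art_E(a)$, then $\barb_{\ga^+,v,\mu,\tau}=N_{E/F}(({}^{\rho^{-1}}\mu)(a))^{-1}$.
\item $\barb_{{}^t\ga^+,v,\mu,\tau}=\barb_{\ga^+,v,\mu,\tau}\prod_{\rho:E\to\barFv}({}^{\rho^{-1}}\mu)(t_{w(\rho)}/t_{w(\tau\rho)})$.
\item The element $\barb$ is unchanged by $\infl_{D'/D}$ and by $\eta_{E'/E,*}$. Hence, if $t$ links $\ga_E^+$ and $\ga_D^+$, then $\barb_{\ga_D^+,v,\mu,\tau}/\barb_{\ga_E^+,v,\mu,\tau}$ is the product in (3).
\item Suppose $D=E$. Choose sections $e^\glob,e^\loc$ and $\rho:E\to\barFv$, and put $\chi=({}^{\rho^{-1}}\mu)\circ(\pi_{w(\rho)}/\pi_{w(\tau\rho)})$. Then $\barb_{\ga^+,v,\mu,\tau}$ has a lift $b\in T(\A_E)$ with
\[ \loc_\ga\corr_{e^\glob}(\chi)={}^b\corr_{e^\loc}(\chi). \]
\item If $\tau$ lies in the image of the Weil group of $F_v$, then $\barb_{\ga^+,v,\mu,\tau}=1$. For infinite $v$ this covers all continuous $\tau$. For any $v$ and any continuous $\tau$, the element $\barb_{\ga^+,v,\mu,\tau}$ lies in the image of $\overline{T(F)T(F_\infty)^0T(F_v)}$.
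\end{enumerate}
\end{thm}

Finally take $F=\Q$ and $E\subset\C$. Let $S_E$ be the Serre torus and $\mu^\can$ its canonical cocharacter. Let $\widetilde{S}_E$ be the Taniyama group, an extension of $\Gal(E^\ab/\Q)$ by $S_E$ with a splitting $\spl$ over $\A^\infty$.

\begin{thm}\label{E}
Suppose that $\alpha\in\widetilde{S}_E(E)$ lies above the restriction of $\tau\in\Aut(\C)$. For every $\ga^+\in\cH(E/\Q)^+$, the class of $\alpha^{-1}\spl(\tau)$ in $S_E(\A_E^\infty)/S_E(E)$ is $\barb_{\ga^+,\infty,\mu^\can,\tau}$.
\end{thm}

\section{Algebraic background}

\subsection{Extensions}

If $A\subset B$ are $G$-modules and $\cF$ is an extension of $G$ by $A$, we write $B\cdot\cF$ for its pushout to $B$. Any extension of $G$ by $B$ containing $\cF$ is canonically $B\cdot\cF$.

\begin{lem}\label{ext}
\begin{enumerate}
\item If $H^1(G,B)=0$, then every automorphism of the extension $B\cdot\cF$ is conjugation by an element of $B$, and every subextension isomorphic to $\cF$ is $B$-conjugate to $\cF$.
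\item An element $b\in B$ normalizes $\cF$ if and only if $b/{}^\sigma b\in A$ for all $\sigma\in G$. If $H^1(G,A)=0$, this means that $b\in AB^G$.
\end{enumerate}
\end{lem}

\pfbegin An automorphism multiplies the elements above $\sigma$ by $z(\sigma)$, where $z$ is a $1$-cocycle, and for $\conju_b$ we have $z(\sigma)=b/{}^\sigma b$. An isomorphism between two subextensions pushes out to an automorphism. Both parts follow. \pfend

\subsection{Idele classes}

For every subgroup $J\subset G$ we have $H^1(J,C_D)=0$ and $C_D^J=C_{D^J}$ (see \cite{at}). Choose one place $w$ above each $v$. Shapiro's lemma gives
\[ H^i(G,\barP)=\prod_vH^i(G_w,C_D),\qquad H^i(G,L)=\prod_vH^i(G_w,D_w^\times), \]
and $H^i(G_w,D_w^\times)=H^i(G_u,D_u^\times)$ for $u|w$. Using Hilbert's theorem 90, we see that all these groups vanish for $i=1$. Likewise $H^1(G,T_{2,E}(D))=0$, so $P^G=T_{2,E}(\A_F)$ surjects onto $\barP^G$.

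A principal idele with one component equal to $1$ is trivial. Therefore
\begin{equation}\label{inj} D_{w_1}^\times\times D_{w_2}^\times\longrightarrow C_D \ \text{ is injective for } w_1\ne w_2. \end{equation}
In particular $L$ embeds in $\barP$, where it meets the diagonal $C_D$ trivially.

Two further facts are needed for the stabilizer in theorem \ref{C}:
\begin{equation}\label{delta} H^1(G_E,\Delta_E)=0,\qquad E_w^\times\cap\Delta_E=\{1\}\ \text{ for finite } w. \end{equation}
For the first see section III of \cite{weil} or chapter IX of \cite{at}. For the second, the characters of finite order separate the points of $E_w^\times$. Each extends to a character of finite order of $C_E$ by the Grunwald--Wang theorem (chapter X of \cite{at}), and such a character kills the connected group $\Delta_E$.

\subsection{Weil groups}\label{weil}

We use the following facts from section 1 of \cite{ntb}. The Weil group $W$ of $F$ surjects onto $\Gal(\barF/F)$. The preimage $W_{\barF/E}$ of $\Gal(\barF/E)$ has a surjection $a_E:W_{\barF/E}\to C_E$, its topological abelianization, with these properties:
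\begin{itemize}
\item $a_E$ is $W$-equivariant, and $\Art_E\circ\,a_E$ is the natural map to $\Gal(E^\ab/E)$.
\item If $E\subset E'$, then $a_E$ is the composite of the transfer from $W_{\barF/E}$ to $W_{\barF/E'}$ with $a_{E'}$.
\item The extension $W_E=W/\ker a_E$ of $G_E$ by $C_E$ has the fundamental class, and $W_E/\Delta_E=\Gal(E^\ab/F)$.
\end{itemize}
For each $v$ fix $\rho_v:\barF\to\barFv$, and a homomorphism $\theta_v$ from the Weil group $W_v$ of $F_v$ to $W$ which is compatible with $\rho_v$ and with the reciprocity maps. For every $E$, with $w=w(\rho_v)$, the image of $W_v$ in $W_E$ is an extension of $\Gal(E_w/F_v)$ by $E_w^\times$ with the local fundamental class.

Put
\[ X_E=\coprod_{v\in V_F}W_E/\theta_v(W_v), \]
and let $o_v$ be the identity coset at $v$. The map $go_v\mapsto g\,w(\rho_v)$ is a $W$-equivariant surjection $X_E\to V_E$, which we write $x\mapsto w(x)$. The group $C_E$ acts transitively on the fibre above $w$, with stabilizer $E_w^\times$.

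An embedding $\rho$ into $\barFv$ of a field between $E^\ab$ and $\barF$ is the restriction of $\rho_vg^{-1}$ for some $g\in W$. We set $x(\rho)=go_v$. This point lies above $w(\rho)$ and is well defined up to $\Delta_E$. Up to the same ambiguity, $x(\rho g^{-1})=g\,x(\rho)$.

Put $W_{E|D}=W_E\times_{G_E}G$, which acts on $X_E$ through $W_E$. The inflated global Weil group is $W_{E,D}=C_D\cdot W_{E|D}$. For $x$ above $w$ it contains
\[ H_x=D_w^\times\cdot\Stab_{W_{E|D}}(x), \]
an extension of $G_w$ by $D_w^\times$. This is the inflated local Weil group. The map $\theta_\rho$ of \cite{st}, which is defined up to $\Delta_E$-conjugacy, is the inclusion of $H_{x(\rho)}$ in $W_{E,D}$. Restricting $H_x$ to $G_u$ and pushing out to $D_u^\times$ gives the inflated local fundamental class. So, by Shapiro's lemma, $\ga$ is a Kottwitz triple if and only if $W_\ga\cong W_{E,D}$ and $W_{w(x),\ga}\cong H_x$ for all $x$.

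\section{Extensions of global Galois groups}

\subsection{Gauges and their stabilizers}

We first discard the principal ideles. A {\em reduced triple} is an extension of $G$ by $\barP$ together with subextensions of $G$ by $C_D$ and $L$.

\begin{lem}\label{reduce}
The functor $\ga\mapsto(\cE_2/T_{2,E}(D),W_\ga,\cE^\loc)$ is an equivalence from triples to reduced triples.
\end{lem}

\pfbegin Given a reduced triple $(\cF,\cF^\glob,\cF^\loc)$, put $\cE^\loc=\cF^\loc$ and $\cE_2=P\cdot\cF^\loc$. Then $\cE_2/T_{2,E}(D)=\barP\cdot\cF^\loc=\cF$, and we let $\cE^\glob$ be the preimage of $\cF^\glob$. This is an inverse functor. \pfend

Let $\cS=\cS(E,D)$ be the set of gauges, that is, of functions $f$ on $X_E$ with $f(x)\in C_D/D_{w(x)}^\times$ and $f(cx)=c^{-1}f(x)$ for $c\in C_E$. A gauge may be prescribed arbitrarily at one point above each $w$. So $\cS$ is a torsor under $\barP/L$ for the action $(tf)(x)=t_{w(x)}f(x)$. By (\ref{inj}) the diagonal $C_D$ acts freely.

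The group $W_{E|D}$ acts on $\cS$ by
\[ (\gamma f)(x)={}^\gamma\big(f(\gamma^{-1}x)\big). \]
We have $\gamma(tf)=({}^\gamma t)(\gamma f)$, and the two actions agree on $C_E$. Hence they combine to an action of
\[ \barE=\barP\cdot W_{E|D}=\barP\cdot W_{E,D}. \]
As $\barP$ is already transitive, the stabilizer $\cE_f\subset\barE$ of $f$ is an extension of $G$ by $L$. We let $\ga(f)$ be the triple corresponding to
\[ (\barE,W_{E,D},\cE_f). \]
Since $\cE_{tf}=t\cE_ft^{-1}$, we have $\ga(tf)\cong{}^t\ga(f)$.

Let $e=t\gamma\in\cE_f$, with $t\in\barP$ and $\gamma\in W_{E|D}$. The equation $ef=f$ says that $t_{w(\gamma x)}{}^\gamma(f(x))=f(\gamma x)$ for all $x$. Representing the values of $f$ by elements of $C_D$, we can write this in $W_{E,D}$ as
\begin{equation}\label{key} p_{w(\gamma x)}(e)\in D_{w(\gamma x)}^\times\,f(\gamma x)\,\gamma\,f(x)^{-1}. \end{equation}

\begin{lem}\label{image}
For $\ga=\ga(f)$, the image of $\iota^\ga_{w(x)}$ is $f(x)H_xf(x)^{-1}$. In particular $\ga(f)$ is a Kottwitz triple.
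\end{lem}

\pfbegin Each element of $G_{w(x)}$ has a lift $\gamma\in W_{E|D}$ which fixes $x$. So (\ref{key}) shows that the image is contained in $f(x)H_xf(x)^{-1}$. Both groups are extensions of $G_{w(x)}$ by $D_{w(x)}^\times$, so they are equal. \pfend

\begin{lem}\label{classify}
Every Kottwitz triple is isomorphic to some $\ga(f)$, and has no non-trivial automorphism. For $t\in\barP$ we have $\ga(tf)\cong\ga(f)$ if and only if $t\in L\,C_D\barP^G$.
\end{lem}

\pfbegin After identifying $W_\ga$ with $W_{E,D}$, a Kottwitz triple reduces to $(\barE,W_{E,D},\cF)$ for some $\cF$. Take any gauge $f$. By Shapiro's lemma $\cF\cong\cE_f$. By lemma \ref{ext}(1) we get $\cF=t\cE_ft^{-1}=\cE_{tf}$ for some $t$.

An isomorphism $\ga(f)\to\ga(tf)$ acts on $W_{E,D}$, and hence on $\barE$, as $\conju_c$ for some $c\in C_D$. The condition on $c$ is that $t/c$ normalize $\cE_f$, which by lemma \ref{ext}(2) means that $t/c\in L\barP^G$. If $t=1$ it gives $c/{}^\sigma c\in C_D\cap L=\{1\}$ for all $\sigma$, so $\conju_c$ is the identity. \pfend

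These two lemmas, with lemma \ref{ext}(1), prove parts (1) and (2) of theorem \ref{A}. Part (3) is immediate from the definitions, because $p_w(tet^{-1})=t_wp_w(e)t_w^{-1}$ for $e$ above $G_w$.

\subsection{Changing the fields}

For $D'\supset D$, composition with the maps $C_D/D_w^\times\to C_{D'}/(D'_w)^\times$ defines $\infl:\cS(E,D)\to\cS(E,D')$.

Now let $E\subset E'\subset D$, and let $R\subset W_{\barF/E}$ be a set of representatives for $\Gal(E'/E)$. For $f\in\cS(E',D)$ and $x\in X_E$, choose $\tilde{x}\in X_{E'}$ above $x$ and put
\[ (\eta_Rf)(x)=\prod_{r\in R}f(r\tilde{x})\in C_D/D_{w(x)}^\times. \]

\begin{lem}\label{transfer}
\begin{enumerate}
\item $\eta_Rf$ is a well defined element of $\cS(E,D)$.
\item Changing $R$ multiplies $\eta_Rf$ by an element of $C_{E'}$ which does not depend on $f$.
\item $\eta_R(tf)=\eta(t)\eta_Rf$, and $\eta_R$ commutes with $\infl$. In a tower $E\subset E'\subset E''\subset D$ we have $\eta_R\circ\eta_{R'}=\eta_{R'R}$.
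\item $\infl\ga(f)\cong\ga(\infl f)$ and $\eta_*\ga(f)\cong\ga(\eta_Rf)$.
\end{enumerate}
\end{lem}

\pfbegin For $h\in W_{\barF/E}$ write $rh=k_rr'$, where $k_r\in W_{\barF/E'}$ and $r\mapsto r'$ permutes $R$. The transfer of $h$ is $\prod_rk_r$, so
\[ \prod_rf(rh\tilde{x})=\prod_ra_{E'}(k_r)^{-1}f(r'\tilde{x})=a_E(h)^{-1}\prod_rf(r\tilde{x}). \]
The fibres of $X_{E'}\to X_E$ are the orbits of $\ker a_E$, and $a_E$ is surjective. This proves the first part. For the second, replacing one $r$ by $kr$ with $k\in W_{\barF/E'}$ multiplies $\eta_Rf$ by $a_{E'}(k)^{-1}$. The third is clear from the formula.

For the fourth part it suffices in each case to give a homomorphism between the groups $\barE$ which induces the given map on $\barP$, respects the Weil subgroups, and makes the map on gauges equivariant. Such a homomorphism carries stabilizers into stabilizers, so it identifies the pushout of one reduced triple with the other, and lemma \ref{reduce} applies. For $\infl$ we take the natural map from $\barE\times_GG_{D'}$.

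For $\eta_R$, let $\gamma\in W_{E'|D}$ have image $\overline{\gamma}\in W_{E|D}$, and choose $g\in W$ with the same image as $\gamma$ in $W_{E'}$. The definitions give
\[ \eta_R(\gamma f)=\overline{\gamma}\,\eta_{g^{-1}Rg}(f). \]
By the second and third parts it follows that, for each $\omega\in W_{E',D}$, there is an $\eta(\omega)\in W_{E,D}$ above the same element of $G$ such that
\[ \eta_R(\omega f)=\eta(\omega)\,\eta_R(f)\quad\text{for all } f. \]
It is unique because $C_D$ acts freely on $\cS(E,D)$. Uniqueness shows that $\omega\mapsto\eta(\omega)$ is a homomorphism, and that it agrees on $C_D$ with the map $\eta$ of protori. So $t\omega\mapsto\eta(t)\eta(\omega)$ is the homomorphism we need. \pfend

Thus $\infl$ and $\eta_*$ preserve Kottwitz triples. The other assertions of theorem \ref{A}(4) hold for all triples, by the functoriality of pullback and pushout. This finishes the proof of theorem \ref{A}. Lemma \ref{image}, applied to $\eta_Rf$, also describes the local groups of $\eta_*\ga(f)$ and their maps $\iota_w$.

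\section{Algebraic cocycles}\label{cocycles}

Let $\bG$ be a linear algebraic group. An {\em algebraic cocycle} is a $1$-cocycle $\phi$ whose restriction to the kernel of the extension is given by a homomorphism $\nu_\phi$ of the following kind.
\begin{itemize}
\item On $\cE_3$, with values in $\bG(D)$: a homomorphism $T_{3,E}\to\bG$ over $D$.
\item On $\cE^\glob$ or $\cE_2$, with values in $\bG(\A_D)$: a $\bG(\A_D)$-conjugate of a homomorphism $T_{2,E}\to\bG$ over $D$.
\item On $\cE^\loc$, with values in $\bG(\A_D)$: a family of cocharacters over the rings $D_w$, almost all trivial.
\item On $W_{u,\ga}$, with values in $\bG(D_u)$: a cocharacter over $D_u$.
\end{itemize}
It is {\em basic} if $\nu_\phi$ is central. Algebraic cohomology is the set of orbits for the action $({}^g\phi)(e)=g\,\phi(e)\,{}^eg^{-1}$.

Rational points are Zariski dense in a split torus. So $\phi$ determines $\nu_\phi$, and the cocycle relation gives $\conju_{\phi(e)}\circ\,{}^e\nu_\phi=\nu_\phi$. It follows that $\phi$ extends uniquely, by $te\mapsto\nu_\phi(t)\phi(e)$, to an algebraic cocycle on a pushout which merely enlarges the group of points. This defines $\loc_\ga$, from $\cE_3$ or $\cE^\glob$ to $\cE_2$ and by restriction to $\cE^\loc$. It also defines $\infl$. We put $z_t\phi=\phi\circ\gz_t^{-1}$, and let $\eta^*$ be composition with the map from an extension to its pushout along $\eta$. By construction these maps are functorial in $\bG$, preserve basic cocycles and products, and commute with $\phi\mapsto{}^g\phi$.

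We now prove theorem \ref{B}. For $t$ in the kernel of the extension, the cocycle relation gives
\begin{equation}\label{inner} \phi\circ\conju_t={}^{\nu_\phi(t)}\phi. \end{equation}
As functions on $\cE_2$ we have $\loc_{{}^t\ga}z_t\phi=\loc_\ga\phi$, whereas $z_t\loc_\ga\phi=(\loc_\ga\phi)\circ\conju_t^{-1}$. This gives the first part.

The unique isomorphism ${}^{lms}\ga\to\ga$ is $\conju_m^{-1}$. So $\gz_{lms}$ becomes $\conju_m^{-1}$ on $\cE^\glob$ and $\cE_3$, and $\conju_l$ on the other three extensions. The second part now follows from (\ref{inner}).

By theorem \ref{A}(4) the maps $\infl$ and $\eta^*$ are transitive in towers, and commute with each other and with localization. They also satisfy $\infl\circ\,z_t=z_t\circ\infl$ and $z_t\circ\eta^*=\eta^*\circ z_{\eta(t)}$. This gives the third part.

The independence in the fourth part follows from the first three and theorem \ref{A}(1). For injectivity we treat the three factors of $\infl_{D/E,t}$ in turn. If $\infl\phi'={}^g\infl\phi$, then evaluation at the elements $(1,\sigma)$ of the pullback, where $\sigma$ is trivial on $E$, shows that $g$ is fixed by these $\sigma$. So $\phi'={}^g\phi$ already at the level of $E$. The map $z_t$ is bijective. Finally $\eta^*$ is equivariant, and it is injective on cocycles because $\nu_\phi\circ\eta$ determines $\nu_\phi$. \pfend

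\section{Rigidification data}\label{rigid}

\subsection{The rigidification attached to a gauge}

We recall the definition from section 8.2 of \cite{st}, using the injectivity of $\theta_\rho$ and $\iota_w^\ga$ to phrase it in terms of their images. {\em Complete rigidification data} for a Kottwitz triple $\ga$ assign, to each $v$ and each $\rho:E^\ab D\to\barFv$, a $D_{w(\rho)}^\times$-conjugacy class $[\Gamma_\rho]$ of isomorphisms $W_{E,D}/\Delta_E\to W_\ga/\Delta_E$. They are subject to two conditions.
\begin{enumerate}
\item[(R1)] $\Gamma_\rho$ is induced by an isomorphism of extensions $W_{E,D}\to W_\ga$ which carries $H_{x(\rho)}$ onto the image of $\iota^\ga_{w(\rho)}$.
\item[(R2)] If $\gamma\in W_{E|D}$ lifts $\sigma\in\Gal(E^\ab D/F)\subset W_{E|D}/\Delta_E$, and $e\in\cE^\loc$ lifts $\sigma|_D$, then
\[ [\Gamma_{\rho\sigma^{-1}}]=[\conju_{p_{\sigma w(\rho)}(e)}\circ\,\Gamma_\rho\circ\conju_\gamma^{-1}]. \]
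\end{enumerate}
The set of such pairs $(\ga,\{[\Gamma_\rho]\})$, up to isomorphism, is $\cH(E/F)_D^+$. An element $t\in P$ sends a pair to $({}^t\ga,\{[\conju_{t_{w(\rho)}}\circ\,\gz_t\circ\Gamma_\rho]\})$. The next lemma shows in particular that this preserves the two conditions.

For a gauge $f$ we have $W_{\ga(f)}=W_{E,D}$, and we put
\[ \ga^+(f)=\big(\ga(f),\{[\conju_{f(x(\rho))}]\}\big). \]
The ambiguity in $x(\rho)$ is harmless, as $\Delta_E$ acts trivially on $W_{E,D}/\Delta_E$.

\begin{lem}\label{plus}
The map $f\mapsto\ga^+(f)$ is a surjection $\cS\to\cH(E/F)^+_D$, and $\ga^+(tf)={}^t\ga^+(f)$.
\end{lem}

\pfbegin Condition (R1) is lemma \ref{image}, and (R2) is (\ref{key}). The formula for $\ga^+(tf)$ is clear.

Consider arbitrary complete rigidification data for $\ga(f)$. By lemma \ref{ext}(1), the lift of $\Gamma_{\rho_v}$ in (R1) is conjugation by $c_vf(o_v)$ for some $c_v\in C_D$. By lemma \ref{image}, $c_v$ normalizes $H_{o_v}$. So $c_v\in D_w^\times C_D^{G_w}$ by lemma \ref{ext}(2), where $w=w(\rho_v)$. Choose $s\in\barP^G$ with $s_w\equiv c_v\bmod D_w^\times$ for each $v$. As $s$ is central in $\barE$, we have $\ga(sf)=\ga(f)$. The data of $\ga^+(sf)$ agree with the given ones at each $\rho_v$, and therefore at every $\rho$ by (R2). \pfend

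\begin{lem}\label{stab}
For $t\in\barP$ we have $\ga^+(tf)=\ga^+(f)$ if and only if $t\in K$.
\end{lem}

\pfbegin The group $L$ fixes $f$, and for $c\in C_D$ the map $\conju_c$ is an isomorphism $\ga^+(f)\to\ga^+(cf)$. By lemma \ref{classify} we may therefore assume that $t\in\barP^G$. Then $\ga(tf)=\ga(f)$, and this triple has no automorphisms. So $t$ fixes $\ga^+(f)$ if and only if, for every $w$, we can write
\[ t_w=dz \quad\text{with}\quad d\in D_w^\times \quad\text{and}\quad {}^\sigma z/z\in\Delta_E\ \text{ for all }\sigma\in G. \]
This holds for the last two factors of $K$. For the converse it is enough to deduce from it that $t_w\in(E_w^\times)^{G_w}C_F\Delta_E^{G_w}$, since $\barP^G=\prod_vC_D^{G_w}$.

We have $t_w\in C_D^{G_w}\subset C_E$. If $G_w=G$, then $t_w\in C_F$. Otherwise choose $\sigma$ with $\sigma w\ne w$. Then ${}^\sigma d/d\in C_E$ is fixed by $\Gal(D/E)$, and by (\ref{inj}) so is $d$. Thus $d\in E_w^\times$ and $z\in C_E$. By (\ref{delta}) we can write $z=c\delta$ with $c\in C_F$ and $\delta\in\Delta_E$.

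The product $d\delta$ is fixed by $G_w$, and we must arrange that each factor is. For finite $w$ this is automatic by (\ref{delta}). For real $w$ the group $G_w$ acts trivially on $C_E$. For complex $w$ we have $d\in\Delta_E$, and we replace $(d,\delta)$ by $(1,d\delta)$. \pfend

So $\cH(E/F)_D^+=\cS(E,D)/K$, which is theorem \ref{C}(1). Both $\infl$ and $\eta$ carry each of the four factors of $K$ into the corresponding factor. The only case to check is that of an invariant $t\in\prod_{w'}\Delta_{E'}$, for which $\eta(t)_w=N_{E'/E}(t_{w'})\in\Delta_E$. We may therefore define
\[ \infl\ga^+(f)=\ga^+(\infl f),\qquad \eta_*\ga^+(f)=\ga^+(\eta_Rf). \]
By lemma \ref{transfer} these maps do not depend on $R$, satisfy the required relations, and lift the maps on $\cH$. This proves theorem \ref{C}(2).

\subsection{The elements $\barb$}

Let $\lambda$ be a cocharacter of $T$ over $E$, and let $x,y\in X_E$ lie above $v$. Put
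\[ b_f(\lambda;x,y)=\prod_g({}^g\lambda)\big(f(gx)/f(gy)\big)\in T(\A_D)/T(D)T(D_v), \]
where $g$ runs over representatives for $G_E$ in $W$. Each factor depends only on the image of $g$ in $G_E$, because $f$ is a gauge.

\begin{lem}\label{b}
\begin{enumerate}
\item $b_f(\lambda;x,z)=b_f(\lambda;x,y)\,b_f(\lambda;y,z)$, and $b_f({}^g\lambda;gx,gy)=b_f(\lambda;x,y)$ for $g\in W$.
\item $b_f(\lambda;x,cx)=N_{E/F}\lambda(c)$ for $c\in C_E$.
\item $b_{tf}(\lambda;x,y)=b_f(\lambda;x,y)\prod_{\sigma\in G_E}({}^\sigma\lambda)(t_{\sigma w(x)}/t_{\sigma w(y)})$.
\item $b_{\infl f}$ is the image of $b_f$. If $f\in\cS(E',D)$ and $\tilde{x},\tilde{y}\in X_{E'}$ lift $x,y$, then $b_{\eta_Rf}(\lambda;x,y)=b_f(\lambda;\tilde{x},\tilde{y})$.
\end{enumerate}
\end{lem}

\pfbegin The first and third parts are visible in the definition. For the second, $f(gx)/f(gcx)={}^gc$. For the fourth, the products $rg$ with $r\in R$ represent $G_{E'}$, and ${}^{rg}\lambda={}^g\lambda$. \pfend

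Now choose $f$ with $\ga^+=\ga^+(f)$ and an embedding $\rho:\barF\to\barFv$, and define
\begin{equation}\label{defb} \barb_{\ga^+,v,\mu,\tau}=b_f\big({}^{\rho^{-1}}\mu;\,x(\rho),\,x(\tau\rho)\big)\ \bmod\ \overline{T(F)T(F_\infty)^0}. \end{equation}
The continuous map $N_{E/F}\circ\lambda$ sends $\overline{E^\times(E_\infty^\times)^0}$ into $\overline{T(F)T(F_\infty)^0}$. So the first two parts of the lemma show that (\ref{defb}) depends neither on the choice of the points $x(\rho)$ and $x(\tau\rho)$ nor on $\rho$. It does not depend on $f$ either. Indeed, the product in the third part is trivial for $t$ in the first three factors of $K$, and for $t$ in the last factor it is $N_{E/F}\lambda(t_{w(x)}/t_{w(y)})\in N_{E/F}\lambda(\Delta_E)$.

Functoriality in $(T,\mu)$ is clear. Parts (1)--(4) of theorem \ref{D} are the corresponding parts of lemma \ref{b}. For (1) use the points $x(\rho)$, $x(\tau_2\rho)$ and $x(\tau_1\tau_2\rho)$, and compute $\barb_{\ga^+,v,{}^{\tau_2}\mu,\tau_1}$ with the embedding $\tau_2\rho$. For (2) take $x(\tau\rho)=a^{-1}x(\rho)$.

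\subsection{Corestrictions}

Put $\lambda={}^{\rho^{-1}}\mu$, $x=x(\rho)$ and $y=x(\tau\rho)$. Choose sections for $\ga(f)$, and write $e^\loc(\sigma)=\beta(\sigma)e^\glob(\sigma)$. The image of $e^\loc(\sigma)$ in $\barE$ has the form $\beta(\sigma)c\gamma$ with $c\in C_D$ and $\gamma\in W_{E|D}$. It fixes $f$. Evaluating at $x$ and at $y$, and dividing, gives
\[ \sigma\Big(\frac{f(\gamma^{-1}x)}{f(\gamma^{-1}y)}\Big)=\frac{\beta(\sigma)_{w(y)}}{\beta(\sigma)_{w(x)}}\cdot\frac{f(x)}{f(y)} \quad\text{in } C_D/D_v^\times. \]
Therefore, with $\sigma$ running over representatives for $G_E$ in $G$,
\begin{equation}\label{beta} b_f(\lambda;x,y)=\prod_\sigma\sigma^{-1}\Big(\lambda\Big(\frac{\beta(\sigma)_{w(y)}}{\beta(\sigma)_{w(x)}}\cdot\frac{f(x)}{f(y)}\Big)\Big). \end{equation}

Suppose that $D=E$. The corestriction of $\chi$ with respect to a section $e$ is the algebraic cocycle
\[ \corr_e(\chi)(\varepsilon)=\prod_{\sigma\in G}\sigma^{-1}\big(\chi(e(\sigma)\,\varepsilon\,e(\sigma\overline{\varepsilon})^{-1})\big), \]
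where $\overline{\varepsilon}$ is the image of $\varepsilon$ in $G$. This formula defines an algebraic cocycle on all of $\cE_2$, so for $e=e^\glob$ it also computes $\loc_\ga\corr_{e^\glob}(\chi)$. Substituting $e^\loc=\beta e^\glob$ gives
\[ \corr_{e^\loc}(\chi)={}^B\corr_{e^\glob}(\chi),\qquad B=\prod_{\sigma\in G}\sigma^{-1}\big(\chi(\beta(\sigma))\big). \]
Let $k\in\A_E^\times$ represent $f(x)/f(y)$. By (\ref{beta}) the element $b=B^{-1}N_{E/F}\lambda(k)$ lifts $\barb_{\ga^+,v,\mu,\tau}$. The norm lies in $T(\A_F)$ and so acts trivially on cocycles. This proves theorem \ref{D}(5).

For any $D$, formula (\ref{beta}) also shows that our elements are those of \cite{st}. They are defined in section 8.4 of that paper by the right side of (\ref{beta}), with $f(x)/f(y)$ replaced by the $w(y)$-component of $\Gamma_\rho(\gamma)^{-1}e$. Here $\gamma\in W_{E|D}$ lifts $\rho^{-1}\tau\rho$ and $e=t\gamma\in\cE_f$. Taking $y=\gamma^{-1}x$ and $\Gamma_\rho=\conju_{f(x)}$, this component is $f(x)\cdot{}^{\gamma^{-1}}(t_{w(x)}/f(x))=f(x)/f(y)$.

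\subsection{Continuous automorphisms}\label{contin}

If $\tau$ is the image of $h\in W_v$, we may take $x(\tau\rho_v)=\theta_v(h)^{-1}o_v=o_v=x(\rho_v)$. Hence $\barb_{\ga^+,v,\mu,\tau}=1$.

Any continuous $\tau$ is a product $\tau_1\tau_2$, where $\tau_1$ comes from $W_v$ and $\tau_2$ is continuous and fixes $\rho(E)$. By parts (1) and (2) of theorem \ref{D} we get $\barb_{\ga^+,v,\mu,\tau}=N_{E/F}\lambda(a)^{-1}$, where $\Art_E(a)$ lies in the decomposition group at $w=w(\rho)$. This group is the closure of $\Art_E(E_w^\times)$. So $a\in\overline{E^\times(E_\infty^\times)^0E_w^\times}$, and $N_{E/F}\lambda(a)\in\overline{T(F)T(F_\infty)^0T(F_v)}$. This proves part (6) and completes the proof of theorem \ref{D}.

The closure cannot be dropped. Take $F=E=D=\Q$, $v=p$, $T=\G_m$ and $\mu$ the identity. Then $\barb$ takes values in
\[ \A^\times/\Q^\times\R_{>0}\Q_p^\times=\Big(\prod_{\ell\ne p}\Z_\ell^\times\Big)\big/p^\Z. \]
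Property (2) forces its values at continuous $\tau$ to fill out $\overline{p^\Z}/p^\Z$. This group is non-trivial, since an infinite profinite group is uncountable. So no family of elements satisfying (2) is trivial for all continuous $\tau$.

\section{The Taniyama group}

Take $F=\Q$ and regard $\overline{\Q}$ as a subfield of $\C$ through $\rho_\infty$. The group $S_E(\Q)$ is discrete in $S_E(\A^\infty)$ (see \cite{ms}). Hence $\barb_{\ga^+,\infty,\mu^\can,\tau}$ lies in $S_E(\A_E^\infty)/S_E(E)$.

We recall Langlands' definition (\cite{lang}, \cite{ms}), normalized as in section 9.2 of \cite{st}. Let $c\in G_E$ be complex conjugation, and let $j$ be the usual lift of complex conjugation to the Weil group of $\R$. Choose a set $\Sigma\ni1$ of representatives for $G_E/\langle c\rangle$, and lifts $g_\sigma\in W_E$ of the $\sigma\in\Sigma$ with $g_1=1$. If $c\ne1$ put $g_{\sigma c}=g_\sigma\theta_\infty(j)$ for $\sigma\in\Sigma$. For $\gamma\in W_E$, with image $\overline{\gamma}\in G_E$, set
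\[ \barb^\Tan(\gamma)=\prod_{\sigma\in G_E}({}^\sigma\mu^\can)\big(g_\sigma\,\gamma\,g_{\sigma\overline{\gamma}}^{-1}\big)\in S_E(\A_E^\infty)/S_E(E). \]
This is independent of the choices, and depends only on the image of $\gamma$ in $\Gal(E^\ab/\Q)$. The pair $(\widetilde{S}_E,\spl)$ is defined by requiring that $\alpha\spl(\tau)^{-1}$ represent $\barb^\Tan(\tau)$ whenever $\alpha\in\widetilde{S}_E(E)$ lies above $\tau$. Applying this to $\alpha^{-1}$, we see that $\alpha^{-1}\spl(\tau)$ represents $\barb^\Tan(\tau^{-1})$. Theorem \ref{E} is therefore the following statement.

\begin{lem}
For every $\ga^+\in\cH(E/\Q)^+$ we have $\barb_{\ga^+,\infty,\mu^\can,\tau}=\barb^\Tan(\tau^{-1})$.
\end{lem}

\pfbegin Write $\ga^+=\ga^+(f)$. Multiplying $f$ by an element of $C_E\subset K$, we may assume that $f(o_\infty)=1$. For $\sigma\in\Sigma$ choose $g_\sigma$ so that $f(g_\sigma o_\infty)=1$, with $g_1=1$. Since $\theta_\infty(j)$ fixes $o_\infty$, the same equation then holds for all $\sigma\in G_E$.

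Let $\gamma$ lift $\tau^{-1}$, so that we may take $x(\tau\rho_\infty)=\gamma o_\infty$. Put $u_\sigma=g_\sigma\gamma g_{\sigma\overline{\gamma}}^{-1}\in C_E$. Then
\[ f(g_\sigma o_\infty)/f(g_\sigma\gamma o_\infty)=f(u_\sigma g_{\sigma\overline{\gamma}}o_\infty)^{-1}=u_\sigma. \]
So (\ref{defb}), computed with the representatives $g_\sigma$, is $\prod_\sigma({}^\sigma\mu^\can)(u_\sigma)=\barb^\Tan(\gamma)$. \pfend

\end{document}
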